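\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mell}{\mathcal{M}_{\rm ell}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Ell}{\mathrm{Ell}}
\newcommand{\Wit}{\mathrm{Wit}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}

\title{A chain homotopy for supersymmetric localization on double loop spaces}
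\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Berwick-Evans's localization theorem for double loop
spaces by writing down a homotopy inverse to restriction to the constant maps.
It is built from a weight one Eisenstein series with values in 1-forms, and it
is holomorphic and modular as it stands. Restriction is therefore a chain
homotopy equivalence of sheaves on the moduli stack of elliptic curves. We also
reprove the accompanying construction of the Witten genus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

Berwick-Evans~\cite{BE} realizes the Witten genus of a manifold $X$ as an
integral over the double loop space $\Map(T,X)$, where $T=\R^2/\Z^2$. He first
shows that the equivariant de~Rham complex of $\Map(T,X)$ localizes to the
constant maps, in families over the moduli stack $\Mell=\HH/\SL_2(\Z)$. He then
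integrates over the constant maps against the inverse of a renormalized
Pfaffian. The purpose of this note is to give a simpler proof of these results.
The main simplification is in the first step, which becomes a single identity
between explicit operators and yields a stronger conclusion.

\subsection{Prelude: Two sheaves on the moduli stack}

A point $\tau\in\HH$ determines the complex vector field
$\xi=\tau\partial_x-\partial_y$ on $T$, and so a differential
$Q_\tau=d-\iota_\xi$ on $T$-invariant forms on $\Map(T,X)$. After adjoining an
invertible variable $\beta$ of degree $-2$, these complexes form a sheaf
$(\Ell(\Map(T,X)),Q)$ on $\Mell$. Its counterpart for the constant maps is the
sheaf $(\Ell(X),d)$ of holomorphic functions of $\tau$ with values in
$\Omega^\bullet(X)[\beta^{\pm1}]$. The two are related by a restriction map
\[
\res\colon(\Ell(\Map(T,X)),Q)\to(\Ell(X),d).
\]
The definitions are recalled in \S\ref{sec:defs}.

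\subsection{Results 1: Localization as a chain homotopy equivalence}

\begin{thm}\label{thm:loc}
There are $\cO$-linear maps of sheaves on $\Mell$, namely a chain map
$\sigma\colon\Ell(X)\to\Ell(\Map(T,X))$ and a degree $-1$ endomorphism $h$ of
$\Ell(\Map(T,X))$, such that
\begin{equation}\label{eq:main}
\res\circ\,\sigma=\id,\qquad \id-\sigma\circ\res=Qh+hQ.
\end{equation}
Such maps also exist at each fixed $\tau$. In particular:
\begin{enumerate}
\item for each $\tau\in\HH$, restriction
$(\Omega^\bullet(\Map(T,X))^T,Q_\tau)\to(\Omega^\bullet(X),d)$ is a
quasi-isomorphism of $\Z/2$-graded complexes;
\item for each open $U\subset\HH$ and each $\Gamma<\SL_2(\Z)$ preserving $U$,
the map $\res$ is an isomorphism on hypercohomology over $U/\Gamma$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:model}
The complex of sections of $\Ell(\Map(T,X))$ over an open set $U\subset\HH$ has
cohomology ${\rm H}^\bullet(X;\cO(U)[\beta^{\pm1}])$. The hypercohomology over
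$\Mell$ is ${\rm H}^\bullet(X;\MF)\simeq\TMF(X)\otimes\C$.
\end{cor}

Statements (1), (2) and the corollary are Theorems 1.3, 1.4 and Corollary 1.5
of~\cite{BE}.

\subsection{Results 2: The localized integral and the Witten genus}

Fix a metric on $X$ with curvature $R$, and put
$p_1=-{\rm Tr}(R^2)/8\pi^2$. A \emph{rational string structure} is a 3-form $H$
with $dH=p_1$.

The renormalized Pfaffian $\det^{1/2}_{\rm ren}(L_\xi+\beta R)$ of the normal
bundle to the constant maps is a product over the pairs $\pm(n,m)$ of nonzero
lattice points. By an \emph{ordering} we mean an enumeration of these pairs, or
an iterated order of summation, for which
\[
E(\tau)=2\sum_{\pm(n,m)}(n\tau-m)^{-2}
\]
converges to a smooth function on $\HH$. We call the ordering \emph{anomalous}
unless $E$ is holomorphic and transforms with weight~$2$. Eisenstein's ordering
sums over $m$ first and gives $E=E_2$. It is anomalous, because
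$E_2(-1/\tau)=\tau^2E_2(\tau)-2\pi i\tau$.

A closed form on $X$ depending smoothly on $\tau$ \emph{defines a derived global
section} if it is the leading term of a cocycle in the standard resolution of
$\Ell(X)$. The remaining terms are called \emph{descent data}; see
\S\ref{sec:resolution}.

\begin{thm}\label{thm:int}
\hfill
\begin{enumerate}
\item The renormalized Pfaffian converges for every ordering. The convergence is
conditional unless the form $p_1$ vanishes. Write $\Wit_E(X)$ for its inverse.
\item The manifold $X$ has a rational string structure if and only if
$\Wit_E(X)$ defines a derived global section for every ordering, if and only if
it does so for one anomalous ordering. The same holds for the Pfaffian itself.
\item A rational string structure $H$ determines descent data $A_H$. For an
anomalous ordering, any descent data $A$ determine a rational string structure
$H_A$, and $H_{A_H}=H$.
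\item Given $H$, the localized integral
\[
\langle f\rangle=\int_X(\Wit_E(X)+A_H)\cdot\res(f)
\]
is a chain map. If $X$ is string, it induces the complexified pushforward of the
string orientation of $\TMF$. The leading term $\int_X\Wit_E(X)$ of
$\langle1\rangle$ is the Witten genus, a modular form of weight $\dim(X)/2$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.6]{BE}, with two points made precise. First, the
equivalence asserted there between string structures and descent data is the
correspondence in (3); see Remark~\ref{rmk:data}. Second, the criterion in (2)
cannot be applied to an arbitrary single ordering, since non-anomalous orderings
exist (Appendix~\ref{sec:app}).

\subsection{The method, and earlier work}

Localization arguments contract the complex away from the fixed points, by
dividing by $Q\theta$ for a suitable 1-form $\theta$, and retract a neighborhood
onto the fixed points. This scheme comes from Berline--Vergne~\cite{BV}, and was
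carried out for loop spaces by Jones--Petrack~\cite{JP}. We keep it.

In~\cite{BE} the 1-form is made from the metric dual of $\bar\xi$, so it is not
holomorphic in $\tau$. The proof therefore moves to a triple complex involving
Dolbeault and groupoid cohomology, and checks surjectivity and injectivity there
separately. It also identifies a neighborhood of the constant maps with a disc
bundle of infinite rank. Two choices let us omit all of this.

The first is to use $\xi^{-1}$ in place of $\bar\xi$. Embed $X$ in $\R^N$, let
$\phi_{n,m}$ be the Fourier coefficients of a map $\phi\colon T\to X$, and put
\[
\theta=\frac{i\beta}{2\pi}\sum_{(n,m)\neq0}
\frac{\overline{\phi}_{n,m}\cdot d\phi_{n,m}}{n\tau-m}.
\]
This is holomorphic and modular for the same reason as an Eisenstein series.
Contraction with $\xi$ cancels the denominators and leaves a sum of squares. The
second choice is a cutoff function that is modular invariant and controls the
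supremum norm, so that straight lines in $\R^N$ can serve as the retraction. I
have not found either choice in the literature.

The closed form $u=1-Q\eta$ that joins the two halves is Paradan's~\cite{Paradan};
see also \cite[Proposition 5]{Vergne}. In \S\ref{sec:int} the Pfaffian
computation is the one in~\cite{BE}. The descent argument is shortened by a
transgression form of the kind used by Bunke--Naumann~\cite{BN}, which rests on
Zagier's formula~\cite{Zagier} for the Witten genus. Related work includes a
twisted localization theorem for double loop spaces by Han--Mathai~\cite{HM},
the $\zeta$-regularized derivation of the Witten class by
Coloma--Fiorenza--Landi~\cite{CFL}, and the elliptic Bismut--Chern character of
Dai--Han~\cite{DH}.

\subsection*{Outline}
Section~\ref{sec:defs} contains definitions only. Theorem~\ref{thm:loc} and its
corollary are proved in \S\ref{sec:loc}, and Theorem~\ref{thm:int} in
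\S\ref{sec:int}. The appendix is not used in these proofs, and neither is any
result of~\cite{BE}.

\subsection*{Conventions}
The manifold $X$ is closed and oriented, forms are complex valued, and $T$ has
volume one. Sheaves on $\Mell$ are $\SL_2(\Z)$-equivariant sheaves on $\HH$. As
in \cite[Convention 3.1]{BE}, global sections over $\Mell$ are taken to be
meromorphic at the cusp, and $\MF$ is the ring of weakly holomorphic modular
forms. Numbered references to~\cite{BE} are to the arXiv version.

\section{Differential forms on the double loop space}\label{sec:defs}

\subsection{The sheaf $\Ell(\Map(T,X))$}
Let $S$ be a finite-dimensional $T$-manifold. An \emph{$S$-point} of $\Map(T,X)$
is a smooth map $\phi\colon S\times T\to X$ with $\phi(w\cdot s,z)=\phi(s,z+w)$
for all $w\in T$. We write $\xi=\xi_\tau$ also for the induced vector field
on~$S$. It is called $\omega^\sharp$ in~\cite{BE}.

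\begin{defn}
A section $\mu$ of $\Ell(\Map(T,X))$ of degree $k$ over $U\subset\HH$ assigns to
each $S$-point $\phi$ a sum
\[
\mu_\phi=\sum_j\beta^j\mu_{\phi,j},\qquad
\mu_{\phi,j}\in\cO(U;\Omega^{k+2j}(S)^T),
\]
compatibly with pullback along equivariant maps $S'\to S$. The differential is
the derivation $Q=d-\beta^{-1}\iota_\xi$.
\end{defn}

The sum is finite for each $S$, with no bound as $S$ varies. Fixing $\tau$ and
setting $\beta=1$ in this definition gives the $\Z/2$-graded complex
$(\Omega^\bullet(\Map(T,X))^T,Q_\tau)$.

The restriction $\res\mu$ is the value of $\mu$ on the projection
$X\times T\to X$, where $T$ acts trivially on $X$. Compatibility with pullback
gives
\begin{equation}\label{eq:const}
\mu_\phi=r^*\res\mu\qquad\text{whenever }\phi(s,z)=r(s).
\end{equation}

\subsection{The action of the modular group}
An element $\gamma=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$ of
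$\SL_2(\Z)$ acts on $T$ by $g(x,y)=(ax-by,\,dy-cx)$, as in \cite[\S4.1]{BE}. Then
\begin{equation}\label{eq:xi}
g\,\xi_\tau=(a\tau+b)\partial_x-(c\tau+d)\partial_y=(c\tau+d)\,\xi_{\gamma\tau}.
\end{equation}
Put $(\gamma\phi)(s,z)=\phi(s,g^{-1}z)$. This is an $S$-point for the action of
$T$ on $S$ twisted by $g^{-1}$. The equivariant structure is
\[
(\gamma^*\mu)_\phi(\tau,\beta)
=\mu_{\gamma\phi}\Big(\gamma\tau,\frac{\beta}{c\tau+d}\Big),
\]
and it commutes with $Q$ by \eqref{eq:xi}. The reparametrization of $\phi$ is
left implicit in \cite[Definition 4.2]{BE}, but $Q$ is not equivariant without
it. On $\Ell(X)$ the group acts through $\tau$ and $\beta$ alone.

\section{Localization by an explicit homotopy}\label{sec:loc}

Embed $X$ in $\R^N$. After rescaling, a tubular neighborhood provides a smooth
retraction $P$ onto $X$ from the set of points at distance less than $2$
from~$X$. For an $S$-point $\phi$ and $\lambda=(n,m)\in\Z^2$, write
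$\lambda(x,y)=nx+my$ and
\[
\phi_\lambda(s)=\int_T\phi(s,z)e^{-2\pi i\lambda(z)}\,dz\in\C^N,\qquad
v=\phi-\phi_0,\qquad \|v\|^2=\sum_{\lambda\ne0}|\phi_\lambda|^2 .
\]
The smooth function $\|v\|^2=\int_T|v|^2$ on $S$ vanishes exactly where
$\phi(s,-)$ is constant. This locus lies in the invariant open set
\[
S^\circ=\{s\in S\mid \max_{z}|v(s,z)|<1\}.
\]
Every formula below commutes with pullback along equivariant maps $S'\to S$, so
we may work with one $S$-point at a time.

\subsection{An Eisenstein series of 1-forms}

\begin{lem}\label{lem:theta}
The series
\[
\theta=\frac{i\beta}{2\pi}\sum_{\lambda\ne0}
\frac{\overline{\phi}_\lambda\cdot d\phi_\lambda}{\lambda(\xi)},
\qquad \lambda(\xi)=n\tau-m,
\]
is an $\SL_2(\Z)$-invariant section of $\Ell(\Map(T,X))$ over $\HH$ of degree
$-1$, and $Q\theta=\|v\|^2+d\theta$.
\end{lem}

\begin{proof}
The functions $\phi_\lambda$ and their derivatives decay faster than any power
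of $|\lambda|$, locally uniformly on $S$, and
$|\lambda(\xi)|\ge\min(1,\operatorname{Im}\tau)$. So $\theta$ is smooth on $S$
and holomorphic in $\tau$.

We have $\phi_\lambda(w\cdot s)=e^{2\pi i\lambda(w)}\phi_\lambda(s)$. Hence each
term is $T$-invariant, and
$\iota_\xi d\phi_\lambda=2\pi i\lambda(\xi)\phi_\lambda$. This gives
$\beta^{-1}\iota_\xi\theta=-\|v\|^2$.

Finally, $(\gamma\phi)_\lambda=\phi_{\lambda\circ g}$, and
$(c\tau+d)\lambda(\xi_{\gamma\tau})=(\lambda\circ g)(\xi_\tau)$ by
\eqref{eq:xi}. So $\gamma^*$ permutes the terms of the series.
\end{proof}

\subsection{A modular invariant cutoff}

\begin{lem}\label{lem:rho}
There is a smooth function $\rho$ on $\Map(T,X)$, invariant under $T$ and
$\SL_2(\Z)$, which on each $S$-point equals $1$ near $\{\|v\|^2=0\}$ and has
closed support contained in $S^\circ$.
\end{lem}

\begin{proof}
With the convention $1/0=\infty$, put
\[
J(s)=\int_T\frac{dz}{\max(1-|v(s,z)|^2,\,0)}\in[1,\infty].
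\]
This is smooth on $S^\circ$, and lower semicontinuous on $S$ by Fatou's lemma.
If $s\notin S^\circ$ and $z_0$ maximizes $|v(s,-)|^2$, then
$1-|v(s,z)|^2\le C|z-z_0|^2$ by Taylor's theorem. Since $|z|^{-2}$ is not
integrable near the origin of the plane, $J(s)=\infty$. Thus $\{J\le3\}$ is
closed in $S$ and contained in $S^\circ$.

Take $\rho=\chi(J)$, where $\chi$ is smooth, equals $1$ on $[1,2]$ and vanishes
on $[3,\infty]$. It is smooth on each of the open sets $S^\circ$ and $\{J>3\}$,
which cover $S$. It equals $1$ near the constant maps, where $J=1$. It is
invariant because $J$ is unchanged by area-preserving reparametrizations
of~$T$.
\end{proof}

\subsection{The homotopy}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Since $d\theta$ is nilpotent on $S$, Lemma~\ref{lem:theta} shows that $Q\theta$
is invertible where $\|v\|^2>0$. There $Q(\theta/Q\theta)=1$. By
Lemma~\ref{lem:rho},
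\[
\eta=(1-\rho)\frac{\theta}{Q\theta}
\]
extends by zero to all of $S$. The form $u=1-Q\eta$ is $Q$-closed of degree
zero. It equals $1$ near the constant maps and vanishes off the support of
$\rho$. In particular, its product with any form on $S^\circ$ extends by zero
to~$S$.

For $s\in S^\circ$ and $t\in I=(-1,2)$, the point $\phi_0(s)+tv(s,z)$ is at
distance less than $2$ from $\phi(s,z)\in X$. So
\[
\Phi(t,s,z)=P\big(\phi_0(s)+tv(s,z)\big)
\]
is an $(I\times S^\circ)$-point, with $T$ acting trivially on $I$. It equals
$\phi$ at $t=1$. At $t=0$ it is the family of constant maps $r=P\circ\phi_0$.
Put $K\mu=\int_0^1\iota_{\partial_t}\mu_\Phi\,dt$, an invariant form on
$S^\circ$. The operator $K$ anticommutes with $\iota_\xi$, so the de~Rham
homotopy formula and \eqref{eq:const} give
\[
QK\mu+KQ\mu=\mu-r^*\res\mu\qquad\text{on }S^\circ.
\]

Now define
\[
\sigma(\alpha)=u\,r^*\alpha,\qquad h(\mu)=\eta\,\mu+u\,K\mu .
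\]
The map $\sigma$ is a chain map, because $Qu=0$ and $r$ is $T$-invariant. We
have $\res\circ\,\sigma=\id$, because $u=1$ and $r=\id$ on $X$. Since $\eta$ is
odd and $u$ is even and closed,
\[
(Qh+hQ)\mu=(1-u)\mu+u(\mu-r^*\res\mu)=\mu-\sigma(\res\mu).
\]
This is \eqref{eq:main}.

Both maps are $\cO$-linear and commute with restriction to smaller open subsets
of $\HH$. They are $\SL_2(\Z)$-equivariant, because $\theta$, $\rho$ and $r$ are
invariant and the passage from $\phi$ to $\Phi$ commutes with
$\phi\mapsto\gamma\phi$. The same formulas at fixed $\tau$, with $\beta=1$,
prove (1). A chain homotopy equivalence of complexes of sheaves on $U/\Gamma$
is an isomorphism on hypercohomology, which proves (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:model}]
By Theorem~\ref{thm:loc} we may replace $\Ell(\Map(T,X))$ by $\Ell(X)$. Hodge
theory gives a continuous chain homotopy equivalence from $\Omega^\bullet(X)$ to
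its cohomology. Hence $\Ell(X)$ is homotopy equivalent to
${\rm H}^\bullet(X;\C)\otimes\bigoplus_k\cO\beta^k$ with zero differential, a
finite sum in each degree. Taking sections over $U$ proves the first claim.

The stack $\Mell$ is the quotient of the noncompact Riemann surface
$\HH/\Gamma(3)$ by a finite group, so the line bundles $\cO\beta^k$ have no
higher cohomology. Their global sections are the modular forms of weight $k$.
This proves the second claim.
\end{proof}

\begin{rmk}
For $\operatorname{Im}\tau\ge1$ we have $|\lambda(\xi)|\geq1$, so $\eta$, $u$
and their derivatives along $S$ are bounded in $\tau$, locally uniformly on $S$.
Thus $\sigma$ and $h$ preserve the condition of at most exponential growth at
the cusp, which for global sections of $\Ell(X)$ is meromorphy. So this
condition may be imposed on either side of the equivalence.
\end{rmk}

\begin{rmk}
Theorem~\ref{thm:loc} also holds for noncompact $X$. Choose a smooth positive
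function $\varrho$ on $X$ such that the ball of radius $2\varrho(x)$ about $x$
lies in a tubular neighborhood. Then use $|v|/\varrho(\phi)$ in place of $|v|$
in the definitions of $S^\circ$ and $J$.
\end{rmk}

\begin{rmk}
The cutoff in \cite[Lemma 4.12]{BE} is a function of the $L^2$-norm of $v$,
extended by zero outside a neighborhood defined by the supremum norm. A family
of thin spikes can leave that neighborhood while the $L^2$-norm stays small, so
the extension is discontinuous. Lemma~\ref{lem:rho} avoids this problem.
\end{rmk}

\section{Integration and the Witten genus}\label{sec:int}

\subsection{Derived global sections}\label{sec:resolution}
Following \cite[\S3.3]{BE}, derived global sections of $\Ell(X)$ are the
cocycles in the complex
\[
C(X)=\bigoplus_{j,k}C^j\Big(\SL_2(\Z);\,
\Omega^{0,k}\big(\HH;\Omega^\bullet(X)[\beta^{\pm1}]\big)\Big)
\]
of group cochains with values in the Dolbeault resolution. We call $j+k$ the
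\emph{resolution degree}. Let $\delta$ be the total differential formed from the
group coboundary and $\bar\partial$. It is linear over $\Omega^\bullet(X)$, and
its kernel in resolution degree zero consists of the holomorphic invariant
sections. With the cup product and the differential $D=\delta+(-1)^{j+k}d$, the
complex $C(X)$ is a differential graded algebra. By Stokes' theorem,
$\int_X\colon C(X)\to C(\pt)$ is a chain map.

\emph{Descent data} for an element $\omega$ of resolution degree zero are a
cochain $A$ of positive resolution degree, and of the same total degree, with
$D(\omega+A)=0$.

\subsection{The renormalized Pfaffian}
The complexified normal bundle to the constant maps has one Fourier mode
$\nu_\lambda\simeq TX\otimes\C$ for each $\lambda\neq0$. The operator
$L_\xi+\beta R$, where $L_\xi$ is the Lie derivative, acts on $\nu_\lambda$ by
$M=2\pi i\lambda(\xi)+\beta R$. The metric pairs $\nu_\lambda$ with
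$\nu_{-\lambda}$, and the resulting skew form
$\left[\begin{smallmatrix}0&M\\-M^t&0\end{smallmatrix}\right]$ on
$\nu_\lambda\oplus\nu_{-\lambda}$ has Pfaffian $\pm\det M$. Dividing each factor
by its value at $R=0$ gives the definition of \cite[\S5.2]{BE}:
\[
\det{}^{1/2}_{\rm ren}(L_\xi+\beta R)
=\prod_{\pm\lambda}\det\Big(1+\frac{\beta R}{2\pi i\lambda(\xi)}\Big).
\]
Put $s_k=\frac12{\rm Tr}\big((R/2\pi i)^{2k}\big)$. These are closed forms, and
$s_1=p_1$. Put $E_{2k}=\sum_{\lambda\ne0}\lambda(\xi)^{-2k}$ for $k\geq2$, and
\[
W=\exp\Big(\sum_{k\ge2}\frac{\beta^{2k}E_{2k}}{2k}\,s_k\Big).
\]
Each of these $E_{2k}$ is a modular form of weight $2k$. So $W$ is a closed
global section of $\Ell(X)$ for every $X$, and $DW=0$.

We use one fact about the string orientation~\cite{AHS,AHR}, which also serves
as its description in \cite[\S1.1]{BE}. For a string manifold $X$, the
complexified pushforward is given on $q$-expansions by
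\[
\alpha\mapsto\int_X\alpha\cdot
\exp\Big(\sum_{k\ge2}\frac{2G_{2k}}{(2k)!}[s_k]\Big),\qquad
G_{2k}=\frac{(2k-1)!}{2(2\pi i)^{2k}}E_{2k}.
\]
Taking $q$-expansions amounts to setting $2\pi i\beta=1$, so this map is
$\alpha\mapsto\int_X\alpha\,[W]$.

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Odd powers of $R$ are traceless, so the factor indexed by $\pm\lambda$ is
\[
\exp\Big(-\sum_{k\geq1}\frac{\beta^{2k}s_k}{k\,\lambda(\xi)^{2k}}\Big),
\]
where the sum is finite. The series $\sum_\lambda\lambda(\xi)^{-2k}$ converges
absolutely exactly when $k\geq2$. This proves (1), with
\[
\Wit_E(X)=W\exp(\epsilon\,p_1),\qquad \epsilon=\tfrac12\beta^2E.
\]
The ordering is anomalous precisely when $\kappa=\delta\epsilon$ is nonzero.

Suppose $dH=p_1$, and put
\[
B=WH\sum_{j\ge1}\frac{\epsilon^jp_1^{\,j-1}}{j!},\qquad A_H=\delta B.
\]
Then $dB=\Wit_E(X)-W$, and so
\begin{equation}\label{eq:cocycle}
\Wit_E(X)+A_H=W+DB.
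\end{equation}
The right side is a cocycle, so $A_H$ is descent data.

Conversely, let $A$ be descent data for an anomalous ordering. Let $A'$ be its
component of resolution degree $1$ and form degree $3$ on $X$. The component of
$D(\Wit_E(X)+A)=0$ of resolution degree $1$ and form degree $4$ reads
\[
\kappa\,p_1=dA'.
\]
Fix a scalar component of $\kappa$ and a point at which it is nonzero. Let
$\ell$ be evaluation of that component at that point, scaled so that
$\ell(\kappa)=1$. Then $H_A=\ell(A')$ is a 3-form with $dH_A=p_1$. For $A=A_H$
we have $A'=\kappa H$, so $H_A=H$. Since an anomalous ordering exists, this
proves (2) and (3). For the Pfaffian itself, replace $(W,\epsilon)$ by
$(W^{-1},-\epsilon)$.

By \eqref{eq:cocycle}, the map $\alpha\mapsto\int_X(\Wit_E(X)+A_H)\alpha$ is a
chain map $C(X)\to C(\pt)$. It is homotopic, through $\alpha\mapsto\int_XB\alpha$,
to $\alpha\mapsto\int_XW\alpha$. For string $X$ the latter induces the
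complexified pushforward. The localized integral is the composite with $\res$,
which identifies the hypercohomology of the double loop space with
$\TMF(X)\otimes\C$ by Corollary~\ref{cor:model}. Finally,
$\int_X\Wit_E(X)=\int_XW$ by Stokes' theorem. This is the Witten genus. It is
$\beta^{\dim(X)/2}$ times a polynomial in $E_4,E_6,\dots$ of weight
$\dim(X)/2$, which completes (4).
\end{proof}

\begin{rmk}\label{rmk:data}
Up to normalization, the $A_H$ are the descent data constructed in~\cite{BE}.
For an anomalous ordering, (3) says that they are in bijection with rational
string structures, and that all other descent data also yield such a structure.
Other descent data do exist in general: one can add $\delta(f\beta^2H')$ to
$A_H$, for any $f\in C^\infty(\HH)$ and any closed 3-form $H'$.
\end{rmk}

\appendix
\section{An ordering with no anomaly}\label{sec:app}

\begin{prop}
Some enumeration of the pairs $\pm(n,m)$ gives $E=0$, with locally uniform
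convergence on $\HH$. For this ordering $\Wit_E(X)=W$ is a global section for
every $X$, whether or not $X$ has a rational string structure.
\end{prop}

\begin{proof}
We use the following case of Banaszczyk's theorem~\cite{Ban}. Let $\sum x_j$
converge in a real nuclear Fr\'echet space, and suppose that no nonzero
continuous linear functional $\ell$ has $\sum|\ell(x_j)|<\infty$. Then every
vector is the sum of a rearrangement of the series. We apply this in $\cO(\HH)$.

The square $\max(|n|,|m|)=k$ contributes $4k$ terms of size $O(k^{-2})$. Their
sum is $k^{-1}$ times a Riemann sum, of mesh $k^{-1}$, for
\[
\int_{-1}^1\Big(\frac1{(\tau-t)^2}+\frac1{(t\tau-1)^2}\Big)dt=0,
\]
and so is $O(k^{-2})$. Hence enumeration by squares converges in $\cO(\HH)$.

Now suppose $\sum|\ell((n\tau-m)^{-2})|<\infty$. The summand is continuous and
homogeneous of degree $-2$ as a function of $(n,m)\in\R^2\setminus0$, so it
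vanishes identically. Write $\ell=\operatorname{Re}L$, where $L$ is integration
against a complex measure with compact support in $\HH$. The function
$F(w)=L((\tau-w)^{-2})$ is holomorphic near the closed lower half plane, tends
to zero at infinity, and has zero real part on $\R$. By the maximum principle it
vanishes on the lower half plane. Differentiating at $w=-i$ shows that $L$ kills
$(\tau+i)^{-2}$ times any polynomial in $(\tau-i)/(\tau+i)$. These functions are
dense in $\cO(\HH)$, so $\ell=0$.
\end{proof}

\end{document}
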